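\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\m}{\mathrm{MCG}}
\newcommand{\T}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sq}{\mathrm{Sq}}

\title{Mapping class groups of simply connected $5$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the Torelli group of every closed simply connected smooth $5$-manifold $M$. The bordism class of the mapping torus is a complete isotopy invariant and takes all possible values. We identify the group of values with a quotient of a lattice of cubic polynomials and list its cyclic summands. Earlier computations excluded $2$- and $3$-torsion in the homology. We also study the mapping class group as an extension of the automorphism group of $H_2(M)$ with its linking form and Stiefel--Whitney class. The extension class has order at most two. It vanishes if $H_2(M)$ has no $2$-torsion, and it is non-zero if $H_2(M)$ has at least twenty cyclic summands of some order $2^k$.
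\end{abstract}
\maketitle

\section{Introduction}

Closed simply connected $5$-manifolds were classified in the 1960s by Smale \cite{Sm} and Barden \cite{Ba}. Barden also determined which automorphisms of the homology come from diffeomorphisms. Two further steps lead to the mapping class group. One has to compute the Torelli group, which consists of the mapping classes acting trivially on homology, and one has to understand the resulting extension.

Both problems are posed in the Manifold Atlas \cite{MA}, where a bordism group is conjectured to be the answer to the first. The Atlas reports an unpublished computation by Fang \cite{Fa} for manifolds without $2$- and $3$-torsion in homology. Recently Jin \cite{Ji} treated spin manifolds under the same torsion hypothesis. In this paper we compute the Torelli group with no restriction on the torsion or on $w_2$, and the answer is the expected bordism group. We also show that $2$-torsion is the only reason why the extension can fail to split, and that a sufficient amount of it always prevents a splitting.

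We use the idea by which Kreck and Su \cite{KS} computed the mapping class groups of $3$-dimensional complete intersections. The invariants of a diffeomorphism are read off from its mapping torus. When they vanish, a null-bordism of the mapping torus is changed by surgery into a relative $h$-cobordism, and this gives an isotopy. Jin's work follows the same idea. We realize the invariants by surgery as well, instead of evaluating them on explicit diffeomorphisms, and this argument does not notice torsion.

\section{Results}

\subsection{The setting}
Manifolds are smooth, compact and oriented. Throughout, $M$ is a closed simply connected $5$-manifold and $\m(M)=\pi_0\mathrm{Diff}^+(M)$. We write $H=H_2(M;\z)$ and regard $w_2(M)$ as a homomorphism $w\colon H\to\z/2$. Let $A(M)$ be the group of automorphisms of $H$ which preserve $w$ and the linking form. By Barden's theorem there is an exact sequence
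\begin{equation}\label{seq}
1\to\T(M)\to\m(M)\to A(M)\to1 .
\end{equation}
The kernel $\T(M)$ is the {\bf Torelli group}.

\begin{defn}
Let $H$ be a finitely generated abelian group and $w\colon H\to \z/2$ a homomorphism. We denote by $B(H,w)$ the homotopy pullback of
$$BSO\xrightarrow{\ w_2\ }K(\z/2,2)\xleftarrow{\ w\ }K(H,2),$$
and by $\Omega_t(H,w)$ the bordism group of closed $t$-manifolds whose stable normal bundle is lifted to $B(H,w)$.
\end{defn}

For example $\Omega_t(H,0)=\Omega_t^{\mathrm{spin}}(K(H,2))$. The space $B(H_2(M),w_2(M))$ is the normal $2$-type of $M$ in the sense of \cite{Kr}.

\subsection{Computation of the Torelli group}

\begin{thm}\label{thm:main}
For every closed simply connected $5$-manifold $M$, the mapping torus defines an isomorphism
$$\tau\colon\T(M)\to\Omega_6(H,w),\qquad [f]\mapsto[M_f].$$
Under $\tau$, conjugation by $\m(M)$ corresponds to the natural action of $A(M)$.
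\end{thm}

Next we describe the target algebraically. Let $F$ be a free abelian group of finite rank with a homomorphism $w\colon F\to\z/2$. Let $\cP(F,w)$ be the group of odd polynomial functions of degree at most $3$ on $\Hom(F,\q)$ which take integer values on
$$\{u\colon F\to\tfrac12\z\ \mid\ 2u\equiv w \bmod 2\}.$$
A closed $6$-manifold $Y$ over $B(F,w)$ carries a class $x\in H^2(Y;F)$, and we put
\begin{equation}\label{eq:lambda}
\lambda_Y(u)=\big\langle \tfrac16u(x)^3-\tfrac1{24}p_1(Y)\,u(x),\,[Y]\big\rangle .
\end{equation}
For $u$ as above this is the index of a $\mathrm{spin}^c$ Dirac operator with $c_1=2u(x)$, so $\lambda_Y\in\cP(F,w)$.

For general $H$ choose a presentation $H=F/R$ with $F$ free of finite rank. Pull $w$ back to $F$, and extend it by zero to $F\oplus R$. Define
\begin{equation}\label{eq:P}
\cP(H,w)=\cP(F,w)\big/\big\{\Lambda(u,u|_R)-\Lambda(u,0)\ \mid\ \Lambda\in\cP(F\oplus R,w)\big\}.
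\end{equation}

\begin{thm}\label{thm:poly}
The map $\Omega_6(F,w)\to\Omega_6(H,w)$ is surjective, and $Y\mapsto\lambda_Y$ induces a natural isomorphism $\Omega_6(H,w)\cong\cP(H,w)$.
\end{thm}

Thus for torsion free $H$ an element of $\T(M)$ is determined by the cup product and the Pontrjagin class of its mapping torus.

To list the groups we fix a prime $p$. Write the localization $H_{(p)}$ as a sum of cyclic $\z_{(p)}$-modules $C_1,\dots,C_r$ of orders $1<n_1\le\dots\le n_r\le\infty$. If $p=2$ and $w\neq0$ we write instead $H_{(2)}=C_0\oplus C_1\oplus\dots\oplus C_r$, where $w$ is non-zero only on $C_0$, and we let $N$ be the order of $C_0$. To obtain such a decomposition, take a generator of least order on which $w$ is non-zero and add it to the other such generators. We use the conventions $\z/\infty=\z_{(p)}$ and $\z/\frac12=0$.

\begin{thm}\label{thm:table}
The group $\T(M)_{(p)}$ is the direct sum, over the subsets $I\subset\{1,\dots,r\}$ with at most three elements, of the groups in the following table. Here $i<j<k$, $n=n_i$, $n'=\min(2n_i,n_j)$ and $m=\min(n,N/2)$.
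$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
I&p\ge5&p=3&p=2,\ w=0&p=2,\ w\ne0\\ \hline
\emptyset&0&0&0&\z/\frac N2\oplus\z/\frac N4\\
\{i\}&(\z/n)^2&\z/3n\oplus\z/\frac n3&\z/n\oplus\z/\frac n2&(\z/n)^2\oplus\z/m\oplus\z/\frac m2\\
\{i,j\}&(\z/n)^2&(\z/n)^2&\z/n'\oplus\z/\frac n2&\z/n'\oplus\z/n\oplus\z/\frac{\min(n,N)}2\\
\{i,j,k\}&\z/n&\z/n&\z/n&\z/n
\end{array}$$
\end{thm}

The groups $\Omega_6(H,w)$ were studied by Zhubr \cite{Zh} in his classification of simply connected $6$-manifolds, and we claim no priority for their isomorphism types. We derive them from (\ref{eq:P}), which also shows how $A(M)$ acts.

For example, the spin manifolds with $H=(\z/2)^2$ and $H=(\z/3)^2$ have Torelli groups $(\z/2)^3$ and $(\z/9)^2\oplus(\z/3)^2$. The table and Barden's list (\S\ref{sec:class}) give the following.

\begin{cor}
The group $\m(M)$ is finite if and only if $H$ is finite. It is trivial if and only if $M$ is $S^5$ or the Wu manifold $SU(3)/SO(3)$.
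\end{cor}

\subsection{The extension}
Let $e(M)\in H^2(A(M);\T(M))$ be the class of (\ref{seq}).

\begin{thm}\label{thm:ext}\
\begin{enumerate}
\item We have $2e(M)=0$.
\item If $H$ has no $2$-torsion, then $\m(M)\cong\cP(H,w)\rtimes A(M)$.
\item If for some $k\ge1$ the group $H$ has a direct summand $(\z/2^k)^{20}$, then $(\ref{seq})$ does not split.
\end{enumerate}
\end{thm}

In particular, for $g\ge20$ the sequence of the connected sum of $g$ copies of $M$ splits if and only if $H$ has no $2$-torsion. We do not decide the splitting question for the manifolds which have $2$-torsion but are not covered by (3).

\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec:pre} recalls the classification and constructs $\tau$. Theorem \ref{thm:main} is proved in Section \ref{sec:torelli}, by surgery on $7$-manifolds for injectivity and on $6$-manifolds for surjectivity. In Section \ref{sec:det} we resolve $H$ by free groups to prove Theorem \ref{thm:poly}, and we compute the first three columns of the table. The last column is treated in Section \ref{sec:nonspin}, and the extension in Section \ref{sec:ext}. Two bordism computations are deferred to the Appendix.

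\section{Preliminaries}\label{sec:pre}

\subsection{Diffeomorphism classification}\label{sec:class}
We use the following results of \cite{Sm,Ba}. For each prime power $n$ there is a unique simply connected spin $5$-manifold $M_n$ with $H_2(M_n)=(\z/n)^2$, and its linking form is the standard alternating one. Every $M$ is a connected sum of copies of $S^2\times S^3$, of manifolds $M_n$, and of at most one non-spin manifold. The second homology of the non-spin summand is $\z/2$ (the Wu manifold), $\z$, or $(\z/2^k)^2$, and all these occur. Every element of $A(M)$ is induced by an orientation preserving diffeomorphism.

\subsection{The mapping torus}
Put $B=B(H,w)$. The homotopy sequence of the pullback gives $\pi_1B=0$ and $\pi_2B=H$. A $B$-structure on a manifold $Y$ has an underlying class $x\in H^2(Y;H)$ with $w(x)=w_2(Y)$. The structures with given $x$ form a torsor under the cokernel of
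$$w_*\colon H^1(Y;H)\to H^1(Y;\z/2).$$
So $M$ has a unique structure for which $x$ is the identity in $H^2(M;H)=\Hom(H,H)$.

Suppose that $f$ acts trivially on $H$. Since $M$ is simply connected, the Wang sequence shows that restriction from $M_f$ to $M$ is an isomorphism on $H^2(-;H)$ and on $H^2(-;\z/2)$. Hence $x$ extends uniquely to $M_f$, and $w(x)=w_2(M_f)$. If $w\ne0$ this determines the $B$-structure on $M_f$. If $w=0$ there are two choices, namely the two spin structures.

\begin{lem}\label{lem:tau}
The class $\tau(f)=[M_f]\in\Omega_6(H,w)$ is independent of this choice. The map $\tau$ is a homomorphism, and $\tau(gfg^{-1})=g_*\tau(f)$ for $g\in\m(M)$.
\end{lem}
\begin{proof}
Consider the $M$-bundle over a pair of pants whose boundary consists of $M_{f}$, $M_{f'}$ and $M_{ff'}$. The class $x$ extends over it as before, and any structures on $M_f$ and $M_{f'}$ extend. Hence $[M_f]+[M_{f'}]=[M_{ff'}]$ for the induced structure on $M_{ff'}$.

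Let $w=0$ and $f'=\mathrm{id}$, and fix a structure on $M_f$. The two structures on $M\times S^1$ induce the two structures on the third boundary component, which is again $M_f$. Both structures on $M\times S^1$ bound, by Lemma \ref{lem:eta}. This proves independence, and additivity follows. Finally $g$ gives a diffeomorphism $M_f\to M_{gfg^{-1}}$ which pulls $x$ back to $g_*x$.
\end{proof}

\section{The Torelli group}\label{sec:torelli}

We use twice the following standard fact \cite[Corollary 1]{Kr}. A $B$-manifold of dimension at least $6$ can be changed, by $B$-surgeries in its interior, into a simply connected one for which the map to $B$ is an isomorphism on $H_2$. Recall also that the Hurewicz map $\pi_3\to H_3$ of a simply connected space is onto \cite{Wh}.

\begin{prop}\label{prop:inj}
The homomorphism $\tau$ is injective.
\end{prop}
\begin{proof}
Let $W$ be a $B$-manifold with boundary $M_f$. We may assume that $W$ is simply connected and that $H_2(W)\cong H$. For a fibre $M\subset\partial W$ we then have $H_i(W,M)=0$ for $i\le2$. From now on we need only these properties and forget the $B$-structure.

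The boundary of $W$ is a union of two copies of $M\times I$, both of which retract to a common fibre. So Lefschetz duality reads
\begin{equation}\label{eq:dual}
H_i(W,M)\cong H^{7-i}(W,M).
\end{equation}
We kill $K=H_3(W,M)$ by the method of Kervaire and Milnor \cite[\S\S5--6]{KM}.

Since $H_2(M)\to H_2(W)$ is injective, every $a\in K$ comes from $H_3(W)$, and so is represented by an embedded $3$-sphere. Its normal bundle is trivial because $\pi_2SO(4)=0$. Choose a framing. Let $W_0$ be the complement of the open tubular neighbourhood, and let $W'$ be the result of the surgery. Both $W$ and $W'$ arise from $W_0$ by attaching a $4$-cell and a $7$-cell, so $\pi_1$ and $H_2$ do not change. Let $\ell,\mu\in K_0=H_3(W_0,M)$ be the classes of the longitude and the meridian. Then $K'=H_3(W',M)$ equals $K_0/\langle\ell\rangle$, and there is an exact sequence
$$H_4(W,M)\to\z\xrightarrow{\ \mu\ }K_0\to K\to0 .$$
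The first map is intersection with the sphere, and the last sends $\ell$ to $a$.

Suppose that $a$ generates an infinite cyclic summand of $K$. By (\ref{eq:dual}) the first map is onto. Hence $\mu=0$ and $K'\cong K/\langle a\rangle$. So we can remove the free part of $K$ without changing the torsion.

Now let $K$ be finite and let $a$ have order $d>1$. By (\ref{eq:dual}) we have $H_4(W,M)=0$, so $\mu$ has infinite order. The relations between $\ell$ and $\mu$ are generated by one relation $d\ell=d'\mu$. Since $\pi_3SO(4)\to\pi_3S^3$ is onto, a change of framing adds an arbitrary multiple of $\mu$ to $\ell$. So we can arrange that $0\le d'<d$. There is an exact sequence
$$0\to\z/d'\to K'\to K/\langle a\rangle\to0 .$$
If $d'>0$ then $|K'|<|K|$. If $d'=0$ then the torsion subgroup of $K'$ has order at most $|K|/d$, and we remove the free part as before. By induction we reach $K=0$.

Now (\ref{eq:dual}) gives $H_*(W,M)=0$. So $W$ is a relative $h$-cobordism between two copies of $M\times I$, whose ends are identified by the identity on one side and by $f$ on the other. By the $h$-cobordism theorem $f$ is pseudo-isotopic to the identity. For simply connected manifolds of dimension at least $5$, pseudo-isotopy implies isotopy \cite{Ce}.
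\end{proof}

\begin{prop}\label{prop:surj}
The homomorphism $\tau$ is surjective.
\end{prop}
\begin{proof}
Let $Y$ be a closed $6$-dimensional $B$-manifold. By surgery on $(M\times I)\sqcup Y$ we get a simply connected $B$-cobordism $V$ between two copies $\partial_0V$ and $\partial_1V$ of $M$, with $H_2(V)\cong H$. Then $H_i(V,\partial_jV)=0$ for $i\le2$. By duality these groups also vanish for $i\ge4$, and the intersection pairing
$$H_3(V,\partial_0V)\times H_3(V,\partial_1V)\to\z$$
is a perfect pairing of free groups. Both groups are quotients of $H_3(V)$. If they are non-zero, there are therefore $a,a'\in H_3(V)$ with $a\cdot a'=1$.

We argue as in \cite[Theorem 1]{Wa}. By the Whitney trick, $a$ and $a'$ are represented by embedded spheres which meet transversely in one point. Their normal bundles are trivial because $\pi_2SO(3)=0$. Hence $V=V'\#(S^3\times S^3)$. The manifold $S^3\times S^3$ has only one $B$-structure, and it bounds. So $V'$ is $B$-bordant to $V$ relative to the boundary. It has the same properties as $V$ and a smaller third Betti number.

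After finitely many steps $V$ is an $h$-cobordism, and hence a product. Identifying its ends gives a mapping torus $M_f$. The diffeomorphism $f$ acts trivially on $H$, because both ends induce the identity $H\to H_2(B)$. By construction $[M_f]=[M\times S^1]+[Y]=[Y]$.
\end{proof}

Lemma \ref{lem:tau} and Propositions \ref{prop:inj} and \ref{prop:surj} prove Theorem \ref{thm:main}.

\section{Determination of $\Omega_6(H,w)$}\label{sec:det}

\subsection{Reduction to free groups}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
The bar construction for the action of $R$ on $F$ is a simplicial abelian group with $F\oplus R^s$ in degree $s$. It is a resolution of $H$, and its two face maps in degree one send $(a,b)$ to $a$ and to $a+b$. The geometric realization of $B(F\oplus R^\bullet,w)$ is equivalent to $B(H,w)$ over $BSO$. So there is a spectral sequence converging to $\Omega_{s+t}(H,w)$ whose $E^1$-term is the normalized chain complex of $\Omega_t(F\oplus R^\bullet,w)$.

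For $s\ge1$ the group $E^1_{s,t}$ is a direct summand of $\Omega_t(F\oplus R^s,w)/\Omega_t(F,w)$. By Lemma \ref{lem:free} it is torsion free when $t\le6$.

For any free group $L$ we have $\Omega_t(L,w)\otimes\q=H_t(BSO\times K(L,2);\q)$. This is a polynomial functor of $L\otimes\q$ of degree at most $t/2$, and it vanishes for odd $t$. The normalized part in degree $s$ has positive degree in each of the $s$ copies of $R$. Hence, for $s\ge1$ and $t\le6$,
$$E^1_{s,t}=0\quad\text{if $t$ is odd or }2s>t .$$
In particular no differential $d^r$ with $r\ge2$ hits $E^r_{0,6}$. The only other possible term of total degree $6$ is $E^2_{2,4}$. It is a subgroup of $E^1_{2,4}$, because $E^1_{3,4}=0$, so it is torsion free. It is also rationally zero, since $(F\oplus R^\bullet)\otimes\q$ is simplicially homotopy equivalent to the constant object $H\otimes\q$. So it vanishes.

Thus $\Omega_6(H,w)=E^2_{0,6}$ is the coequalizer of the two maps $\Omega_6(F\oplus R,w)\to\Omega_6(F,w)$. By Lemma \ref{lem:free} this is the group (\ref{eq:P}).
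\end{proof}

\subsection{The spin case}\label{sec:spin}
We now prove Theorem \ref{thm:table}, working over $\z_{(p)}$. Summands of $H$ of finite order prime to $p$ do not affect $\Omega_6(H,w)_{(p)}$, so we omit them. For odd $p$ the map $B(H,w)\to BSO\times K(H,2)$ is a $p$-local homology equivalence, so we may take $w=0$. In this subsection $w=0$.

Take the presentation of $H$ with one generator for each $C_i$. Let $u_i$ be the coordinates on $\Hom(F,\q)$. Let $v_i$, for finite $n_i$, be those on $\Hom(R,\q)$. The relations in (\ref{eq:P}) are obtained from the polynomials which vanish when all $v_i$ are zero, by substituting $v_i=n_iu_i$.

Group the monomials of a polynomial according to the set of variables occurring in them. Setting variables equal to zero shows that each part of an integer valued polynomial is integer valued. The possible parts in one, two and three variables are spanned by
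\begin{equation}\label{eq:basis}
y,\quad \beta(y)=\tfrac16(y^3-y);\qquad \tfrac12yy'(by+cy')\ \text{ with $b+c$ even};\qquad yy'y'' .
\end{equation}
Indeed the third differences of an integer valued cubic are integers, and the remaining conditions come from setting the variables equal to $1$. So $\cP(H,0)$ splits according to the set $I$ of indices which occur.

\emph{One index.} Write $u=u_i$, $\beta=\beta(u)$ and $n=n_i$, so that $u^3=6\beta+u$. The generators are $u$ and $\beta$. For finite $n$, taking $y=v_i$ and $(y,y')=(u_i,v_i)$ gives the relations
\begin{equation}\label{eq:rel1}
nu,\qquad n(6\beta+u),\qquad n^3\beta+\tfrac{n^3-n}6u,\qquad \tfrac{n(n+1)}2(6\beta+u).
\end{equation}
For $p\ge5$ they span the same group as $nu$ and $n\beta$. For $p=3$ the first two give $nu$ and $3n\beta$, the third then gives $\frac n3u$, and the fourth gives nothing new. For $p=2$ the first two give $nu$ and $2n\beta$, the third then gives $\frac n2u$, and the fourth gives $n\beta$.

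\emph{Two indices $i<j$.} Write $(b,c)$ for $\frac12u_iu_j(bu_i+cu_j)$. The products $u_iv_iu_j$ and $u_iu_jv_j$ give the relations $(2n_i,0)$ and $(0,2n_j)$. The pairs $(v_i,u_j)$ and $(u_i,v_j)$ give $(n_i^2b,n_ic)$ and $(n_jb,n_j^2c)$ with $b+c$ even. The remaining relations follow from these.

For odd $p$ the quotient is $(\z/n)^2$. For $p=2$ the relations are spanned by $(n',0)$ and $(0,n)$. So the quotient is the kernel of the sum modulo $2$ on $\z/n'\oplus\z/n$. On any sum of non-trivial cyclic $\z_{(2)}$-modules, the kernel of the sum modulo $2$ is obtained by halving a summand of least order. Here it is $\z/n'\oplus\z/\frac n2$.

\emph{Three indices.} The generator $u_iu_ju_k$ is subject to the relations $n_i$, $n_j$ and $n_k$, so we get $\z/n$.

This gives the first three columns of the table.

\section{The non-spin case}\label{sec:nonspin}

Let $p=2$ and $w\neq0$. The coordinate $t$ belonging to $C_0$ now runs through $\frac12+\z$. All other variables are integral. If $N$ is finite they include $v_0$, for which we substitute $Nt$.

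We again group monomials by the integral variables occurring in them. The parts with zero, one, two and three such variables are spanned by
\begin{gather*}
2t,\quad \delta=\tfrac13t(t^2-\tfrac14);\qquad
y,\quad\beta(y),\quad\epsilon(y)=\tfrac12(t^2-\tfrac14)y,\quad\kappa(y)=ty^2+\tfrac12y;\\
\tfrac12yy'(2at+by+cy')\ \text{ with $a+b+c$ even};\qquad yy'y''.
\end{gather*}
As before this follows from the integrality of third differences, together with evaluation at $t=\pm\frac12,\frac32$ and $y=y'=1$. The group splits according to the set $I\subset\{1,\dots,r\}$ of indices which occur. Relations involving an infinite $n_i$ or $N$ are absent.

\emph{No index.} The generators are $2t$ and $\delta$. Taking $y=Nt$ gives the relations
$$\tfrac N2\cdot2t,\qquad \tfrac{N^3}2\delta+\tfrac{N(N^2-4)}{48}\cdot2t,\qquad\tfrac{3N}2\delta,\qquad 3N^2\delta+\tfrac{N(N+2)}8\cdot2t .$$
They span the same group as $\frac N2\delta$ and $\frac N4\cdot2t$. For $N=2$ the latter is to be read as $2t$.

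\emph{One index.} Write $u=u_i$ and $n=n_i$, and let $\beta,\epsilon,\kappa$ be the values at $u$. The relations without $v_0$ are those in (\ref{eq:rel1}), together with
$$\epsilon(nu)=n\epsilon,\qquad\kappa(nu)=n^2\kappa-\tbinom n2u,\qquad \tfrac12u\cdot nu\,(2t+u)=n(\kappa+3\beta).$$
They span the same group as $\frac n2u$, $n\beta$, $n\epsilon$ and $n\kappa$. Pass to the basis
$$\beta,\qquad\epsilon,\qquad u'=u+8\epsilon=4t^2u,\qquad\kappa'=\kappa+4\epsilon=tu^2+2t^2u .$$
The relations become $\frac n2u'$, $n\beta$, $n\epsilon$ and $n\kappa'$. The pair $(y,y')=(v_0,u)$ adds
$$\tfrac N2c\,\kappa'+\tfrac N4\big(a+\tfrac N2b-c\big)u',\qquad a+b+c\text{ even}.$$
These span the same group as $\frac N2\kappa'$ and $\frac N4u'$, where for $N=2$ the latter is read as $u'$. The pair $(v_0,v_i)$ and the product $v_0u_iv_i$ give special cases of these relations. So the quotient is $(\z/n)^2\oplus\z/m\oplus\z/\frac m2$.

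\emph{Two indices $i<j$.} Write $(a,b,c)$ for $\frac12u_iu_j(2at+bu_i+cu_j)$. The products of three variables give $(N,0,0)$, $(0,2n_i,0)$, $(0,0,2n_j)$ and multiples of these. The pairs $(v_i,u_j)$ and $(u_i,v_j)$ give $(n_ia,n_i^2b,n_ic)$ and $(n_ja,n_jb,n_j^2c)$ with $a+b+c$ even, and the pair $(v_i,v_j)$ gives nothing new. Hence the relations are spanned by
$$(\min(n,N),0,0),\qquad(0,n',0),\qquad(0,0,n).$$
The quotient is the kernel of the sum modulo $2$ on $\z/\min(n,N)\oplus\z/n'\oplus\z/n$, which is the group in the table.

Three indices are treated as in \S\ref{sec:spin}. This completes the proof of Theorem \ref{thm:table}.

\section{Group theoretic properties}\label{sec:ext}

\subsection{The order of the extension class}

\begin{proof}[Proof of Theorem \ref{thm:ext}\,(1) and (2)]
The central element $-1\in A(M)$ acts on $\cP(H,w)$ by $-1$, because the polynomials are odd. A central element acts trivially on group cohomology. So $H^2(A(M);\T(M))$ is killed by $2$, which proves (1).

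Now assume that the torsion subgroup of $H$ has odd order, and let $\bar H$ be the free quotient. The map $\pi\colon\Omega_6(H,w)\to\Omega_6(\bar H,w)$ is onto. It is an isomorphism after localizing at $2$, so its kernel $Q$ is finite of odd order.

By Lemma \ref{lem:free}, $M$ has a null-bordism $W$ over $B(\bar H,w)$. For a diffeomorphism $f$ let $fW$ be the null-bordism obtained from $W$ by composing its structure with $f_*$ and identifying its boundary with $M$ by $f$. Put
$$c(f)=[fW\cup-W]\in\Omega_6(\bar H,w).$$
The structure on the union is determined by the structures on the two pieces, since $M$ is simply connected. We have
$$c(fg)=[f(gW)\cup-fW]+[fW\cup-W]=f_*c(g)+c(f).$$
For $f\in\T(M)$ the manifold $fW\cup-W$ is bordant to $M_f$, up to a universal sign. So $\pi\tau$ extends to a crossed homomorphism on $\m(M)$, which means that $\pi_*e(M)=0$. Thus $e(M)$ comes from $H^2(A(M);Q)$ and has odd order. By (1) it is zero.
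\end{proof}

\subsection{Non-splitting}
We detect $e(M)$ by the action on a homotopy group with coefficients. The group structure on this homotopy group goes back to Barratt \cite{Bar}. The corresponding extension for the homotopy category of Moore spaces was studied by Baues and Hartl \cite{BH}.

Fix $n=2^k$. Let $O$ be the unramified extension of $\z/n$ of degree $4$, and let $T\subset O^\times$ be the subgroup of order $15$. Put
$$V'=O^2,\qquad V=(\z/n)u\oplus V'\cong(\z/n)^9 .$$
The group $U=\Hom(V',\z/n)$ acts on $V$ by fixing $u$ and sending $v\in V'$ to $v+\phi(v)u$. The groups $T$ and $SL_2(O)$ act on $V'$ and fix $u$. Together they generate
$$G=U\rtimes(T\times SL_2(O))\subset GL(V).$$
Let $S\subset V\otimes V$ be the module of symmetric tensors.

\begin{lem}\label{lem:H1}
$H^1(G;S)=0$.
\end{lem}
\begin{proof}
The module $S$ has a $G$-invariant filtration whose quotients $S_j$, for $j=0,1,2$, are the symmetric tensors in $V'^{\otimes j}$. The group $U$ acts trivially on them. Since $T$ has odd order,
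$$H^1(U\rtimes T;S_j)=\Hom(U,S_j)^T\subset(V'^{\otimes(j+1)})^T .$$
After extending scalars to $O$, a generator $\zeta$ of $T$ has the eigenvalues $\zeta,\zeta^2,\zeta^4,\zeta^8$ on $V'$. No sum of one, two or three of the numbers $1,2,4,8$, with repetitions allowed, is divisible by $15$. So $T$ has no non-zero fixed vector in $V'$, $V'^{\otimes2}$ or $V'^{\otimes3}$.

It follows that $H^1(U\rtimes T;S)=0$, and that $S^{U\rtimes T}$ is generated by $u\otimes u$. Hence $H^1(G;S)=\Hom(SL_2(O),\z/n)$. The group $SL_2(O)$ is generated by elementary matrices. Each of them is a commutator of an elementary matrix with $\mathrm{diag}(\zeta,\zeta^{-1})$, because $\zeta^2-1$ is a unit. So $SL_2(O)$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}\,(3)]
By \S\ref{sec:class}, $M$ has nine copies of $M_n$ as connected summands. So $H=V\oplus V^*\oplus H'$, and $GL(V)$ is a subgroup of $A(M)$ acting trivially on $H'$. Suppose that $G$ lifts to $\m(M)$.

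Let $P=S^1\cup_ne^2$. The group $[\Sigma P,M]$ is a central extension
$$0\to\pi_3(M)/n\to[\Sigma P,M]\to\{h\in H\mid nh=0\}\to0,$$
and $\m(M)$ acts on it by automorphisms. The commutator of two elements is their generalized Whitehead product composed with the suspended reduced diagonal of $P$.

The reduced diagonal $P\to P\wedge P$ is classified by an element of $H^2(P;\pi_2(P\wedge P))=H^2(P;\z/n)$. This element is the square of the generator of $H^1(P;\z/n)$, which is $n/2$ times a generator. Hence lifts of $h$ and $h'$ have commutator $\frac n2[h,h']$, where $[h,h']\in\pi_3(M)$ is the ordinary Whitehead product.

Since $H_4(M)=0$, Whitehead's sequence \cite{Wh} reads
$$0\to\Gamma(H)\to\pi_3(M)\to H_3(M)\to0 .$$
Here $H_3(M)\cong\Hom(H,\z)$ is free and $G$ acts trivially on it. The projection $H\to V$ induces an equivariant surjection $\Gamma(H)/n\to S$, which sends $[v,v']$ to $v\otimes v'+v'\otimes v$ for $v,v'\in V$. The obstruction to extending it equivariantly to $\pi_3(M)/n$ lies in $H^1(G;\Hom(H_3(M),S))$. This group vanishes by Lemma \ref{lem:H1}.

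Take the preimage of $V$ in $[\Sigma P,M]$ and divide by the kernel of such an extension $\pi_3(M)/n\to S$. We obtain a central extension
$$0\to S\to E\to V\to0$$
with an action of $G$, in which lifts of $v$ and $v'$ have commutator $\frac n2(v\otimes v'+v'\otimes v)$. The lifts of $u$ form an $S$-torsor on which $G$ acts. By Lemma \ref{lem:H1} one of them, say $\tilde u$, is fixed.

Choose a basis $z_1,\dots,z_8$ of $V'$ over $\z/n$. The product of $-1\in SL_2(O)$ with a suitable element of $U$ is an involution $\sigma\in G$ with
$$\sigma z_1=u-z_1,\qquad\sigma z_i=-z_i\quad(i>1).$$
Let $\tilde z$ be a lift of $z_1$. Then $\tilde u=\tilde z\cdot\sigma\tilde z\cdot s$ for some $s\in S$. Applying $\sigma$ gives $\tilde u=\sigma\tilde z\cdot\tilde z\cdot\sigma s$. Therefore
$$\sigma s-s=\tfrac n2(z_1\otimes\sigma z_1+\sigma z_1\otimes z_1).$$
Compare the coefficients of $z_1\otimes\sigma z_1$ with respect to the basis $z_1,\sigma z_1,z_2,\dots,z_8$ of $V$. On the left the coefficient is $0$, because $s$ is symmetric and $\sigma$ interchanges the first two basis vectors. On the right it is $n/2$. This is a contradiction.
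\end{proof}

\section{Appendix: Two bordism computations}

\begin{lem}\label{lem:free}
Let $F$ be free of finite rank.
\begin{enumerate}
\item For $t\le6$ the group $\Omega_t(F,w)$ is torsion free if $w\ne0$. If $w=0$ it is the sum of $\Omega_t^{\mathrm{spin}}$ and a torsion free group. In both cases $\Omega_5(F,w)=0$.
\item The map $\lambda\colon\Omega_6(F,w)\to\cP(F,w)$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
The groups $\Omega_t^{\mathrm{spin}^c}$ for $0\le t\le6$ are $\z,0,\z,0,\z^2,0,\z^2$, and $\Omega_5^{\mathrm{spin}}=\Omega_6^{\mathrm{spin}}=0$ \cite{St}. By the Atiyah--Hirzebruch spectral sequence, for free $F'$ and $t\le6$ the group $\Omega_t^{\mathrm{spin}^c}(K(F',2))$ is torsion free, and it is zero for odd $t$.

If $w\neq0$, write $F=\z\oplus F'$ with $w|_{F'}=0$. Then $\Omega_t(F,w)=\Omega_t^{\mathrm{spin}^c}(K(F',2))$. If $w=0$, transversality to a hyperplane in $\mathbb{CP}^\infty$ gives
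$$\Omega_t(\z\oplus F',0)\cong\Omega_t(F',0)\oplus\Omega_{t-2}^{\mathrm{spin}^c}(K(F',2)),$$
and we use induction on the rank. This proves (1).

Thus $\Omega_6(F,w)$ is torsion free. So it is detected by rational characteristic numbers, which are the coefficients of $\lambda_Y$. Hence $\lambda$ is injective.

For surjectivity we use the realization theorem of Wall and Jupp \cite{Wa,Ju}. It concerns an integral symmetric trilinear form $\mu$ and an integral linear form $p$ on $F^*=\Hom(F,\z)$, such that $\mu(c,c,c)\equiv p(c)\bmod48$ for all lifts $c\in F^*$ of $w$. It states that there is a closed simply connected smooth $6$-manifold with $H^2=F^*$, cup product form $\mu$, first Pontrjagin class $p$ and $w_2=w$.

Write a given element of $\cP(F,w)$ as $\frac16\mu(u,u,u)-\frac1{24}p(u)$. Then $\mu$ is integral, being a third difference. Putting $u=c/2$ gives the congruence. Comparing the congruences for $c$ and $c+2a$ shows that $p(a)$ is an integer for all $a\in F^*$. So the theorem applies.
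\end{proof}

\begin{lem}\label{lem:eta}
If $M$ is spin, then $M\times S^1$ is zero in $\Omega_6(H,0)$ for both spin structures on $S^1$.
\end{lem}
\begin{proof}
Let $\eta\in\Omega_1^{\mathrm{spin}}$ be the non-zero class. We have to show that $\eta\cdot[M]=0$. The class $[M]$ is additive under connected sum, and $S^2\times S^3$ bounds $S^2\times D^4$. So we may assume that $M=M_n$. For odd $n$ the group $\Omega_6(H,0)$ has odd order, while $2\eta=0$. So let $n=2^k$ and $K=K(\z/n,2)$. Then
$$[M_n]\in\Omega_5^{\mathrm{spin}}(K\times K)=\Omega_5^{\mathrm{spin}}(K)\oplus\Omega_5^{\mathrm{spin}}(K)\oplus\widetilde\Omega_5^{\mathrm{spin}}(K\wedge K).$$

Attach a $3$-handle to $S^2\times D^4$ along $n$ times the generator of $\pi_2(S^2\times S^3)$. This gives a spin manifold $W$ with $H_2(W)=\z/n$. Its boundary is simply connected, and $H_2(\partial W)$ is an extension of $\z/n$ by $\z/n$. So $\partial W=M_n$ by \S\ref{sec:class}. The group $A(M_n)=SL_2(\z/n)$ acts transitively on the surjections $H\to\z/n$. Therefore the first two components of $[M_n]$ vanish.

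A multiple of $\eta$ has zero image in integral homology. So it suffices to show that $\widetilde\Omega_6^{\mathrm{spin}}(K\wedge K)\to H_6(K\wedge K)$ is injective. As $K\wedge K$ is $3$-connected, we must check that $E^3_{4,2}=E^3_{5,1}=0$ in the Atiyah--Hirzebruch spectral sequence. The differentials into these two terms are dual to $\Sq^2$, the second after reduction modulo $2$ of integral classes \cite{Te}.

Let $a\in H^2(K;\z/2)$ and $a'\in H^3(K;\z/2)$ be the generators. Since $\Sq^2(a\otimes a)\ne0$, we have $E^3_{4,2}=0$.

Let $X$ be Barden's non-spin manifold with $H_2(X)=(\z/n)^2$, and choose $h\in H_2(X)$ with $\langle w_2(X),h\rangle=1$. The Poincar\'e dual of $h$ is killed by $n$, so it is the integral Bockstein of a class $X\to K$. Let $h_5\in H_5(K)$ be the image of $[X]$. The Wu formula gives $\langle\Sq^2a',h_5\rangle=\langle w_2(X),h\rangle=1$.

Let $h_2$ generate $H_2(K)$. The classes $a\otimes a'$ and $a'\otimes a$ form a basis of $H^5(K\wedge K;\z/2)$. By the Cartan formula their images under $\Sq^2$ pair with the integral classes $h_2\times h_5$ and $h_5\times h_2$ by the identity matrix. So $E^3_{5,1}=0$.
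\end{proof}

\end{document}
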